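\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\LCE}{\mathsf{LCE}}

\title{Optimal deterministic sub-linear space LCE data structures\\ with linear-time construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A longest common extension (LCE) query reports how far two suffixes of a string agree. We study LCE data structures that keep $O(n/\tau)$ words next to a read-only string of length $n$. The best previous deterministic solution, by Kosolobov and Sivukhin (CPM 2024), has query time $O(\tau)$ and is built within the same space in $O(n\log_{n/\tau}n)$ time, provided $\tau=O(n/\log^2n)$. For every $1\le\tau\le n$, we achieve query time $O(\tau/\log(2+\tau/\log n))$ with a deterministic construction in $O(n)$ time and $O(n/\tau)$ words of working space. We also prove a matching lower bound on the query time for every $\tau$. This determines the space-time trade-off of the problem and refutes a conjecture of Kosolobov. As an application, any $b$ suffixes can be sorted deterministically in $O(n)$ time and $O(b)$ words, for all $b$.
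\end{abstract}

\section{Introduction}

For a string $w$ of length $n$, the \emph{longest common extension query} $\LCE(i,i')$ returns the number of initial letters shared by the suffixes that start at $i$ and $i'$. Such queries are a basic step in approximate pattern matching, in finding repetitions and palindromes~\cite{gusfield}, and in sorting suffixes.

A direct comparison needs no extra space but may take linear time. A suffix array with range minimum queries gives constant time but occupies $\Theta(n)$ words. Between these extremes, $w$ is read-only and we may use $O(n/\tau)$ further words, both for the data structure and while building it.

Bille et al.~\cite{bille15} reached query time $O(\tau)$ in this space, with a deterministic construction in $O(n^{2+\epsilon})$ time. Tanimura et al.~\cite{tanimura} reduced the construction time to $O(n\tau)$ at the price of a logarithmic factor per query. With randomization, $O(\tau)$ query time and linear construction time are known~\cite{gk,bgp}. The deterministic bound was improved by Birenzwige et al.~\cite{bgp} and then by Kosolobov and Sivukhin~\cite{ks}, whose construction time is linear when $\tau\le n^{1-\Omega(1)}$.

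As for lower bounds, let $S$ be the size of the structure in bits and $q$ its query time. Bille et al.~\cite{bille14} showed $Sq=\Omega(n)$. Kosolobov~\cite{kosolobov} showed $Sq=\Omega(n\log n)$ when $S=\Omega(n)$, and conjectured that $Sq=\Omega(n\log S)$ holds in general. This would make query time $O(\tau)$ optimal for all $\tau\le n^{1-\Omega(1)}$.

\medskip
Our contributions are the following.
\begin{enumerate}
\item For every $1\le\tau\le n$, we give a structure of $O(n/\tau)$ words with query time
\[O\left(\frac{\tau}{\log(2+\tau/\log n)}\right),\]
and build it deterministically in $O(n)$ time and $O(n/\tau)$ words (Theorem~\ref{thm:main}). For $\tau=\omega(\log n)$ the queries are faster than in all of the above solutions, including the randomized ones. In particular, $O(\sqrt n)$ \emph{bits} suffice for query time $O(\sqrt n)$, so Kosolobov's conjecture is false.
\item We prove that no deterministic structure of this size has asymptotically faster queries, whatever its construction time (Theorem~\ref{thm:lower}). For $\tau\ge\log n$ this holds already for binary strings.
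\end{enumerate}
The construction time is optimal too: on a unary string, every letter must be read by the construction or by the query $\LCE(0,1)$. Table~\ref{tab} compares the bounds. As in the work cited above, one memory access reads one letter of $w$; we do not treat packed strings.

\begin{table}[t]
\centering
\caption{Deterministic LCE structures that use $O(n/\tau)$ words, also during construction.}
\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
Query & Preprocessing time & Trade-off range & Reference\\\hline
$\tau$ & $n^{2+\epsilon}$ & $1\le\tau\le n$ & \cite{bille15}\\\hline
$\tau\min\{\log\tau,\log\frac n\tau\}$ & $n\tau$ & $1\le\tau\le n$ & \cite{tanimura}\\\hline
$\tau\sqrt{\log^*n}$ & $n\log\tau$ & $\tau=O(n/\log n)$ & \cite{bgp}\\\hline
$\tau$ & $n\log_{n/\tau}n$ & $\tau=O(n/\log^2n)$ & \cite{ks}\\\hline
$\tau/\log(2+\tau/\log n)$, optimal & $n$ & $1\le\tau\le n$ & Theorems~\ref{thm:main} and~\ref{thm:lower}\\\hline
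\end{tabular}
\end{table}

Like~\cite{bgp,kk,ks}, we sample positions according to their context, and like~\cite{ks}, we combine deterministic coin tossing~\cite{cv} with a global choice. The constructions based on coin tossing climb through $\log\tau$ scales. We instead apply it once, at the target scale, to the sequence of lexicographic minimizers~\cite{roberts}. Faster queries come from sampling more positions than we can afford to write down, and storing only enough bits to recompute them. The sampled strings are compared using String B-tree search~\cite{fg} and the nested difference covers of Gawrychowski et al.~\cite{gkrw}.

Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:ds} describes the structure and its queries, and Section~\ref{sec:build} builds it. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:appl} gives the application to sparse suffix sorting.

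\section{Preliminaries}\label{sec:prelim}

We use the word RAM with $\Theta(\log n)$-bit words, and assume that $n$ is large. Logarithms are binary. The letters $w[0],\dots,w[n-1]$ are positive integers bounded by $n^{O(1)}$. We put $w[i]=0$ for all other integers $i$, so every suffix $w[i..]$ is infinite. We write $[a..b]$ and $[a..b)$ for integer intervals, $\prec$ for lexicographic order, and $\lcp(U,V)$ for the length of the longest common prefix of $U$ and $V$. Also, $\lcp(i,i')=\lcp(w[i..],w[i'..])$. A \emph{cell of scale $h$} is an interval $[kh..(k+1)h)$, and $k$ is its \emph{number}.

The periodicity lemma~\cite{fw} says that a string of length at least $\rho+\rho'$ with periods $\rho$ and $\rho'$ has period $\gcd(\rho,\rho')$. Hence, if two substrings with periods at most $\rho$ overlap in $2\rho$ letters, their union has a period at most $\rho$. If two such strings begin with the same $2\rho$ letters, one is a prefix of the other.

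We use the following standard algorithms. The smallest period of a string can be found in linear time and $O(1)$ words~\cite{crochemore}. Any $k$ substrings of total length $\ell$ can be sorted, with the $\lcp$ of neighbours, in $O(\ell+k\log k)$ time and $O(k)$ words~\cite{nk}. Constant-time range minimum queries (RMQ) on an array, and constant-time LCE queries on a string with letters bounded by its length, need linear preprocessing time and space~\cite{bf,ksb,kasai}. For small $\tau$ we rely on the following.

\begin{lemma}[\cite{ks}]\label{lem:ks}
For $b=\Omega(\log^2n)$, one can deterministically build, in $O(n\log_bn)$ time and $O(b)$ words, an LCE structure with query time $O(n/b)$, as well as the sparse suffix tree of any $b$ given suffixes.
\end{lemma}

The next lemma is the blind search of String B-trees~\cite{fg}.

\begin{lemma}\label{lem:blind}
Let $U_1\prec\dots\prec U_d$ and $W$ be substrings of $w$, none a proper prefix of another, and let the values $\lcp(U_i,U_{i+1})$ be known. In $O(d)$ time and $O(1)$ words we can find a string $U$ among the $U_i$ that maximizes $\lcp(W,U)$. For $v=\lcp(W,U)$ and all $i$,
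\[\lcp(W,U_i)=\min\{v,\lcp(U,U_i)\}.\]
So, given $v$, the place of $W$ among the $U_i$ is found in $O(d)$ more time.
\end{lemma}
\begin{proof}
Replacing $W$ by the suffix of $w$ that begins with it changes no $\lcp(W,U_i)$. Scan the $U_i$, keeping the best string $U$ so far and, as a running minimum, $\ell=\lcp(U,U_i)$. If $W[\ell]=U_i[\ell]$, then $\lcp(W,U)\le\ell$, so $U_i$ is at least as good and replaces $U$. Otherwise $\lcp(W,U_i)\le\ell$, so $U$ is at least as good. The formula follows from the maximality of $v$, and one letter comparison then orders $W$ and $U_i$.
\end{proof}

We pack lists of integers using Elias $\gamma$-codes, which are read and written in constant time. Their sizes are bounded using
\begin{equation}\label{eq:log}
\log(1+z)=O(s+1+z/2^s)\qquad(z,s\ge0).
\end{equation}
The \emph{sketch with resolution $h$} of integers $0\le v_1\le\dots\le v_k$ is the packed list of differences of the numbers $u_i=\floor{v_i/\ceil{h/k}}$. It confines the $v_i$ to intervals of total length at most $h+k$.

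\begin{lemma}\label{lem:sketch}
The sketch takes $O(k+\sum_i\log(1+v_i/h))$ bits.
\end{lemma}
\begin{proof}
Put $u_0=0$, $\Delta_i=u_i-u_{i-1}$ and $z_i=(1+u_i/k)^2\le(1+v_i/h)^2$. Then $1+\Delta_i\le z_i(1+\Delta_i/z_i)$, and $\sum_i\Delta_i/z_i\le\int_0^\infty(1+u/k)^{-2}\,du=k$.
\end{proof}

\section{Data Structure and Query Computation}\label{sec:ds}

For $\tau<\log n$, Lemma~\ref{lem:ks} already gives the bounds we want, so let $\tau\ge\log n$. Define $\lambda=\ceil{\log(2+\tau/\log n)}$, let $q$ be the largest power of two not exceeding $\tau/\lambda$, and put
\[N=\ceil{n/q},\qquad H=\ceil{(\log n)/\lambda}.\]
Then $q=\Theta(2^\lambda H)=\Omega(\log n)$ and $N=\Omega(\lambda)$. Our goal is query time $O(q)$ in $O(NH)$ bits, which is $O(n/\tau)$ words.

Let $\kappa=\lambda$ if $N\ge\lambda^3$, and $\kappa=\ceil{\log\lambda}$ otherwise. Let $M=\ceil{N/\kappa}$. In both cases $\kappa^2+\log\lambda=O(M)$. Our memory consists of $O(1)$ words, packed lists of $O(NH)$ bits in total, and $O(M)$ \emph{table entries}. If $N\ge\lambda^3$, a table entry is simply a word, and this is within the budget. Section~\ref{sec:tiny} shortens the entries in the other case.

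Let $L=\Theta(\log\log\log n)$ be a power of two, fixed in Section~\ref{sec:cand}. For a sufficiently large constant $c$, put $T=\ceil{c\log(\lambda L)}$ and $h_t=q/2^t$ for $t\in[0..T]$. We have $h_T=\Omega(\log n/L^c)$, so $h_T\ge\sqrt{\log n}$.

\subsection{Anchors}

The sampled positions are called \emph{anchors}. The following lemma, proved in Section~\ref{sec:anchors}, lets us trade the bits spent on an anchor against the time needed to recover it. For a set $Q$, write
\[B(t,Q)=(t+1)|Q|+N/2^t.\]

\begin{lemma}\label{lem:anchors}
There are a set of anchors in $[-O(q)..n)$, a number $\alpha=O(q)$ and a constant $\beta$ with the following properties.
\begin{enumerate}
\item[(a)] If $w[i..i+\alpha)=w[i'..i'+\alpha)$ and $i$ is an anchor, then so is $i'$.
\item[(b)] If $[a..b]$ contains no anchor, then $w[a+\alpha..b]$ is empty or has a period at most $2q$.
\item[(c)] The numbers $r$ of anchors in the cells of scale $q$ satisfy $r=O(L)$ and $\sum r^2=O(N)$.
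\item[(d)] For each $t\in[0..T]$, every anchor $y$ has a \emph{$t$-handle}, consisting of an integer within $O(1)$ of $(y+\beta q)/h_t$ and a \emph{tag}. The tags of any set $Q$ of anchors take $O(B(t,Q))$ bits.
\item[(e)] From the $t$-handle and $O(1)$ global words, $y$ and any $t'$-handle of $y$ with $t'\ge t$ can be computed in $O(h_t)$ time and $O(1)$ words.
\end{enumerate}
The global words, and the $0$-handles of all anchors in increasing order, can be computed in $O(n)$ time and $O(N+\log n)$ bits.
\end{lemma}

In a list of $t$-handles ordered by anchor, we code each integer by its difference from the previous one. The absolute differences sum to $O(2^tN)$. By~\eqref{eq:log} with $s=2t$, the list for a set $Q$ takes $O(B(t,Q))$ bits. For random access to a packed list, we keep the address and the running sums of every $\kappa$th item in a table.

Let the anchors be $y_0<\dots<y_{m-1}$, where $m=O(N)$, and put $y_k=n$ for $k\ge m$. We store the list of all $0$-handles. We also need the first anchor at or after a given position, and its index, in $O(q)$ time. To this end a second list stores, for each cell of scale $q$, its number $r$ of anchors and their $\ceil{\log r}$-handles, with the integers taken relative to the cell. Grouping the tags by $t$, we see that it takes $O(N+\sum r^2+\sum_tN/2^t)=O(N)$ bits. A cell is reached in $O(\kappa L)=O(q)$ time. All its anchors are recovered in $r\cdot O(q/r)$ time, which gives the required index. The first list then gives the position.

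\subsection{Levels}

Following~\cite{gkrw}, let $D_j$ be the set of $k\in[0..m)$ whose last $j$ digits in base $4$ are all nonzero. Zeroing the next digit maps $D_{j+1}$ at most three-to-one into $D_j\setminus D_{j+1}$, so $|D_j|\le(3/4)^jm$. Let $J=O(\log\lambda)$ be the least integer with $(3/4)^J\le1/\lambda$. Then $|D_J|=O(M)$. The rank of $k$ in $D_j$ is read off its digits in $O(j+1)$ time.

For $j\in[0..J]$ and $k\in D_j$, define the \emph{level-$j$ string}
\[W_{j,k}=w[y_k..y_{k+4^j}+\alpha).\]
Suppose that $W_{j,k}$ also occurs at $y_{k'}$, where $k'\ne k$. A nonzero letter is followed by $0$ only once in $w$, so $y_{k+4^j}<n$. By Lemma~\ref{lem:anchors}(a), the anchors of the two occurrences correspond, so $W_{j,k'}=W_{j,k}$. Thus no level-$j$ string is a proper prefix of another, and a string that covers position $n$ is unique.

For $j\ge1$, the string $W_{j,k}$ is covered by its \emph{pieces} $W_{j-1,k+a4^{j-1}}$, where $0\le a\le3$ and $k+a4^{j-1}<m$. Two level-$j$ strings compare as their sequences of pieces do.

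The level-$j$ strings have total length $O(4^jn)$. For $t\ge j$ this is $O(8^tNh_t)$, so~\eqref{eq:log} with $s=4t$ gives
\begin{equation}\label{eq:len}
\sum_{k\in Q}\bigl(1+\log(1+|W_{j,k}|/h_t)\bigr)=O(B(t,Q))\qquad\text{for all }Q\subseteq D_j.
\end{equation}

\subsection{The Dictionary of a Level}\label{sec:dict}

The \emph{dictionary} of level $j$ computes $\lcp(W_{j,k},W_{j,k'})$ for $k,k'\in D_j$ in $O(h_j)$ time.

It is based on a sorted set of at most $|D_j|/\kappa$ distinct level-$j$ strings, the \emph{splitters}. Each remaining string falls into a \emph{bucket}: a gap between consecutive splitters, or before the first, or after the last. The splitters will be chosen so that each bucket receives $O(\kappa^2)$ indices. Tables hold the endpoints of the splitters and the $\lcp$ of neighbours, with RMQ.

Let $d=2^{\ceil{\lambda/2}}$. A \emph{search} for a level-$j$ string $W$ maintains a range of splitters, initially all of them. In each round it picks $d+1$ evenly spaced splitters of the range, including both ends (or all, if there are fewer), and applies Lemma~\ref{lem:blind}. It continues with the range between the two picked splitters that surround $W$, inclusive. After $O(H)$ rounds it knows the splitter equal to $W$ or the bucket of $W$. The last round examines the neighbours of $W$, so afterwards the formula of Lemma~\ref{lem:blind} gives the $\lcp$ of $W$ with any splitter in constant time.

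Each round needs the value $v$ of Lemma~\ref{lem:blind}. These values are at most $|W|$. They never decrease, since the neighbours of $W$ in one round are picked again in the next. Pad their sequence to a fixed length $\Theta(H)$ by repeating the last one. For $t\ge j$, the \emph{$t$-record} of $k$ consists of the $t$-handle of $y_k$ and the sketch, with resolution $h_t$, of this sequence for $W=W_{j,k}$.

Given the $t$-record, we recover each $v$ by comparing $W$ with the splitter inside the indicated interval, up to the first mismatch or the end of the splitter. So a search takes $O(h_t+Hd)$ time, and it can output the $(t+1)$-record. We only use records with $t=O(\log\lambda)$. Since $q=\Theta(2^\lambda H)$, for such $t$ we have
\[Hd+\kappa H+\kappa^2=O(h_t).\]
By Lemma~\ref{lem:sketch} and~\eqref{eq:len}, the $t$-records of a set $Q\subseteq D_j$ take $O(H\cdot B(t,Q))$ bits.

The dictionary stores the $j$-records of all of $D_j$. For each bucket it also stores a sketch, with resolution $h_j$, of the $\lcp$ values of lexicographically adjacent distinct strings in the bucket, sorted by value. Each value is at most the length of the smaller string of its pair, so the bucket sketches take $O(B(j,D_j))$ bits. A table holds their addresses. Over all levels we use $O(M)$ table entries and $O(H\sum_jB(j,D_j))=O(NH)$ bits.

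To compare $W=W_{j,k}$ with $W'=W_{j,k'}$, we search for both. If they are not in the same bucket, some splitter $U$ lies weakly between them, and the answer is $\min\{\lcp(W,U),\lcp(U,W')\}$. If they are in the same bucket and differ, then $\lcp(W,W')$ is a minimum of adjacent values, so it is one of the sketched values. We compare $W$ and $W'$ inside the intervals of the bucket sketch, from left to right, stopping at the end of $W$. That end is obtained from the record of $k+4^j$. The first mismatch found is the answer, and if there is none then $W=W'$. The time is $O(h_j)$.

\subsection{Answering a Query}

We add one more component. Name the level-$J$ strings by their ranks. For each residue modulo $4^J$ that occurs in $D_J$, write the names of $W_{J,k},W_{J,k+4^J},\dots$ in sequence. Each sequence ends with a unique name. We concatenate the sequences and store a constant-time LCE structure for the result, with the place of every $k\in D_J$ in it. This takes $O(M)$ table entries.

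Consider a query $\LCE(i,i')$ with $i\ne i'$. We stop as soon as the first mismatch is found.

First compare $\alpha+4q$ letters directly. Find the least $k,k'$ with $y_k\ge i$ and $y_{k'}\ge i'$, and let $\Delta=\min\{y_k-i,y_{k'}-i'\}$. If $\Delta>\alpha+4q$, then $w[i+\alpha..i+\Delta)$ and $w[i'+\alpha..i'+\Delta)$ have periods at most $2q$ and share their first $4q$ letters, so they are equal. In all cases $\lcp(i,i')\ge\Delta$. Now compare $\alpha$ letters from $i+\Delta$ and $i'+\Delta$. If they match, neither position is $n$, so both are anchors, and they are $y_k$ and $y_{k'}$.

From here on we maintain $\lcp(i,i')=y_k-i+\lcp(y_k,y_{k'})$. For $j=0,\dots,J-1$ we start with $k,k'\in D_j$. While one of them is outside $D_{j+1}$, we compare $W_{j,k}$ and $W_{j,k'}$ with the dictionary and, if they are equal, add $4^j$ to both indices. Each index has a zero in digit $j$ once in four such steps, so at most two steps are needed. At level $J$, one LCE query on the names skips all equal level-$J$ strings, and one dictionary comparison finds the mismatch. The total time is $O(q+\sum_jh_j)=O(q)$.

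\section{Building the Structure}\label{sec:build}

We first show how to sample positions at a single scale in linear time and constant space. We then prove Lemma~\ref{lem:anchors}, and finally build the dictionaries.

\subsection{Common Tools}\label{sec:tools}

In this subsection and the next, the \emph{scale} $h$ is a power of two with $\sqrt{\log n}\le h\le n$, and all procedures use $O(1)$ words. Define
\[Z_0=\{i\mid w[i+h..i+6h)\text{ has no period at most }2h\},\qquad f_0(i)=\min_{p\in[i..i+h)}w[p..].\]
If $i\in Z_0$, then
\begin{equation}\label{eq:short}
\lcp(p,p')<7h\qquad\text{whenever }p\in[i-h..i+h]\text{ and }p<p'\le p+2h,
\end{equation}
since otherwise $w[p..p+7h)$ would have period $p'-p$. So these suffixes are distinct, their order depends only on letters within distance $O(h)$, and a comparison costs $O(h)$.

In any subinterval of $[i-h..i+h]$, with $i\in Z_0$, Duval's algorithm~\cite{duval} lists in $O(h)$ time the suffixes that are smaller than all earlier ones, with the $\lcp$ of consecutive ones. We recall how. It compares the current minimum $p$ with $p'=p+1$; let $e=\lcp(p,p')$. If $w[p'..]$ is larger, it continues with $p'+e+1$ in place of $p'$. If it is smaller, then $w[p..p')$ is a Lyndon word, of length $\rho$ say. In that case $p'$ is the next minimum, and $\floor{e/\rho}$ more follow at distance $\rho$, with $\lcp$ values $e-\rho,e-2\rho,\dots$. In particular, we can find the least suffix of the subinterval.

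An interval is \emph{smooth} if it lies in $Z_0$ and $f_0$ is monotone on it. A \emph{valley} is a position $x\in Z_0$ whose suffix is the least one starting in $(x-h..x+h)$. A position $x$ is a \emph{landmark} if it is a valley, or if exactly one of $x,x+1$ is in $Z_0$.

\begin{lemma}\label{lem:landmarks}
An interval of length $O(h)$ has $O(1)$ landmarks. In $O(h)$ time we can find them and test whether the interval is smooth. If $[a..a+80h]$ meets $Z_0$ and has no landmark, then $[a..a+40h]$ or $[a+40h..a+80h]$ is smooth.
\end{lemma}
\begin{proof}
For all $i\in[a..a+h]$, the string $w[i+h..i+6h)$ contains $w[a+2h..a+6h)$. If the smallest period of the latter exceeds $2h$, all these $i$ are in $Z_0$. Otherwise extend that period in both directions, within $w[a+h..a+7h)$. By the periodicity lemma, $i\notin Z_0$ exactly when $w[i+h..i+6h)$ lies in the extension. So we obtain $Z_0$ as a union of $O(1)$ intervals. Cut these into parts of length at most $h$. In each part only the least suffix can be a valley, and we test it.

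We have $f_0(i)\prec f_0(i+1)$ exactly when $w[i..]$ is smaller than the next $h$ suffixes. If some position of a part has this property, so does the position of the least suffix of the part. Symmetrically, $f_0(i)\succ f_0(i+1)$ exactly when $w[i+h..]$ is smaller than the preceding $h$ suffixes, and it suffices to test the least suffix of the part shifted by $h$. This decides monotonicity.

An interval without landmarks that meets $Z_0$ lies in $Z_0$. If $f_0$ falls, stays constant and then rises on it, the constant value is the suffix at a valley of the interval. This is excluded, so $f_0$ is non-decreasing up to some point and non-increasing after it. Hence it is monotone on one half.
\end{proof}

\begin{lemma}\label{lem:stream}
Let $[a..b+h]$ be smooth and $b-a=O(h)$. In $O(h)$ total time we can traverse $[a..b]$ in the direction in which $f_0$ decreases, reporting the starting position of each $f_0(i)$ and, at each change, the $\lcp$ of the old and the new value.
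\end{lemma}
\begin{proof}
By cutting the interval, assume $b-a\le h$. If $f_0$ is non-increasing, then $f_0(i)$ is the least suffix starting in $[a..i+h)$, and Duval's algorithm applies.

Let $f_0$ be non-decreasing, so that $f_0(i)=\min\{w[i..],f_0(i+1)\}$. Call $p$ \emph{low} if $w[p..]$ is smaller than the next $h$ suffixes. The position of $f_0(b)$ is low, by monotonicity on $[b..b+h]$. If the current value starts at a low position $p$, the next value starts at the largest $p^-<p$ with a smaller suffix, provided $p^-\ge a$. Then $p-p^-\le h$ and $p^-$ is low. We find $p^-$ in $O(p-p^-)$ time by examining $[p-d..p)$ for $d=1,2,4,\dots,h$, each in $O(d)$ time, as follows. The final, unsuccessful search costs $O(h)$.

We use constant-space Morris--Pratt matching as in~\cite{rytter}. Let $P=w[p..p+h]$. As $p$ is low, $P[\Delta..\ell)\succeq P[0..\ell-\Delta)$ for $\Delta\le\ell\le h$. For such strings the smallest period $\rho(\ell)$ of $P[0..\ell)$ behaves simply~\cite{duval,rytter}: $\rho(\ell+1)$ is $\rho(\ell)$ if $P[\ell]=P[\ell-\rho(\ell)]$ and is $\ell+1$ otherwise, and $\rho(\ell-\rho(\ell))=\rho(\ell)$ when $\ell\ge2\rho(\ell)$.

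Start at $s=p-d$. Extend a match $w[s..s+\ell)=P[0..\ell)$ until a mismatch occurs or $s+\ell=p$. A mismatch orders $w[s..]$ and $w[p..]$. If $s+\ell=p$, they compare as $w[p..]$ and $w[p+\ell..]$ do, so $w[s..]$ is smaller. Next, advance $s$ by $\rho=\rho(\ell)$, or by $1$ if $\ell=0$. Replace $\ell$ by $\ell-\rho$ if $\ell\ge2\rho$, and by $0$ otherwise. A skipped position $s+\Delta$ has a larger suffix than $p$, since $P[\Delta..\ell)\ne P[0..\ell-\Delta)$. The quantity $3s+\ell$ grows at every step, so the time is $O(d)$.

It remains to compute $e=\lcp(p^-,p)$. The first such value costs $O(h)$. Later, let $p^+$ be the position reported before $p$, and put $\rho=p-p^-$ and $\rho^+=p^+-p$. Compare $\rho$ letters. If they match and $\rho=\rho^+$, then $e=\rho+\lcp(p,p^+)$ is known. If they match and $\rho\ne\rho^+$, continue the comparison. We claim that $e'=e-\rho=\lcp(p,p+\rho)$ is less than $\rho+\rho^+$, which makes the total time $O(h)$.

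Indeed, $w[p..]\prec w[p^+..]\preceq w[p+\rho..]$, so $\lcp(p,p^+)\ge e'$. If $e'\ge\rho+\rho^+$, then $w[p..p+e')$ has both periods, and hence $w[p^-..p)$ or $w[p..p^+)$ is a proper power. But if $w[p^-..p)=V^k$ with $k\ge2$, then $V^kw[p..]\prec w[p..]$ implies $Vw[p..]\prec w[p..]$, against the choice of $p^-$. The same applies to $w[p..p^+)$.
\end{proof}

\subsection{Sampling Smooth Intervals}\label{sec:cand}

A smooth interval may have no landmarks, so we need other samples there. Write letters, and the numbers below, in binary with fixed widths, most significant bit first. For $k\ge0$ define
\begin{align*}
Z_{k+1}&=\{i\mid[i..i+2h]\subseteq Z_k\text{ and }f_k\text{ is monotone on }[i..i+2h]\},\\
f_{k+1}(i)&=\text{the number of leading bits shared by }f_k(i)\text{ and }f_k(i+h)\qquad(i\in Z_k).
\end{align*}
We have $f_k(i)\ne f_k(i+h)$ for $i\in Z_k$. For $k=0$ this is~\eqref{eq:short}. It passes from $k$ to $k+1$ because, for bit strings $A\prec A'\prec A''$, the string $A'$ has a $1$ where it first differs from $A$ and a $0$ where it first differs from $A''$.

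The values of $f_1$ have $O(\log n)$ bits, so $f_2=O(\log n)$, $f_3=O(\log\log n)$ and $f_4=O(\log\log\log n)$. We fix $L$ so that $f_4<L$ at all scales.

For $k\ge1$ and $i\in Z_k$, monotonicity shows that $f_k(i)$ is the minimum, over $u\in[i..i+h)$, of the number of leading bits shared by $f_{k-1}(u)$ and $f_{k-1}(u+1)$, taken as $\infty$ for equal values. Hence $f_k(i')\ge\min\{f_k(i),f_k(i'')\}$ for $i<i'<i''\le i+h$ in $Z_k$. Consequently \emph{$f_k$ has $O(1)$ monotone parts on any subinterval of $Z_k$ of length $O(h)$}.

A position $x$ is a \emph{turn} if, for some $k\in[1..4]$ and $x'>x$, we have $[x..x'+1]\subseteq Z_k$, the function $f_k$ is constant on $(x..x']$, and $f_k(x),f_k(x'+1)$ are both above or both below this constant. Necessarily $x'\le x+h$.

A \emph{component} of $Z_k$ is a maximal interval in it. The function $f_4$ is monotone on each component of $Z_5$, since consecutive windows $[i..i+2h]$ overlap in a range where $f_4$ is not constant. For $i\in Z_5$, let $\delta(i)<h$ be the least $\delta\ge0$ with $f_4(i+\delta)\ne f_4(i+\delta+1)$. Put $g=h/L$. If $g$ divides $\delta(i)$, we call $i$ a \emph{point} with \emph{colour} $(f_4(i),\delta(i)/g)\in[0..L)^2$. Within a component of $Z_5$, the colours are distinct, any $g$ consecutive positions contain a point, and any $3h$ consecutive positions contain at most $4L$ points.

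A \emph{rule} is a linear order on the colours. The set $\Pi$ of rules has size $(L^2)!=(\log n)^{o(1)}$. A rule $\pi$ \emph{selects} a point if it has the least colour among some $L$ consecutive points of a component. Let $C_\pi$ consist of the turns and the points selected by $\pi$. Call an interval \emph{safe} if it is smooth after being extended by $12h$ on both sides.

\begin{lemma}\label{lem:cand}
Let $I$ be a safe interval of length $O(h)$.
\begin{enumerate}
\item[(a)] $C_\pi\cap I$ is determined by $\pi$ and the letters within distance $O(h)$ of $I$.
\item[(b)] If $|I|>10h$, then $C_\pi\cap I\ne\emptyset$.
\item[(c)] $|C_\pi\cap I|=O(L)$, and the average of $|C_\pi\cap I|^2$ over $\pi\in\Pi$ is $O(1)$.
\item[(d)] In $O(h)$ time we can compute $|C_\pi\cap I|$ for all $\pi$, or the $r$th element of $C_\pi\cap I$ for given $\pi$ and $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=[a..b]$ and $I_k=[a-h..b+(11-2k)h]$. Then $I_1\subseteq Z_1$, and $f_1$ on $I_1$ determines $Z_k\cap I_k$ for $k\le5$, the turns in $I$, and the points within distance $h$ of $I$. As $L$ consecutive points span less than $h$, this proves (a). Passing from $Z_k$ to $Z_{k+1}$ removes one interval for each component and for each turn of $f_k$. By induction there are $O(1)$ components and turns in these ranges.

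For (b), suppose that $[a..a+10h]$ has no turn. Then $[a..a+(12-2k)h]\subseteq Z_k$ for $k=1,\dots,5$ in succession. So $[a..a+2h]$ contains $L$ consecutive points, and one of them is selected.

For (c) we may assume $|I|\le h$ and consider one component of $Z_5$. It has at most $4L$ points within distance $h$ of $I$, and a random $\pi$ orders them uniformly. Divide them into at most eight groups of $L/2$ consecutive points and a smaller remainder. Any $L$ consecutive points contain a group. If more than $s$ points in $I$ are selected, one of them is not among the $s$ smallest. The $L$ points that selected it then avoid the $s$ smallest, and so does some group. This has probability at most $8(7/8)^s$, which bounds the second moment.

For (d), we traverse $f_1$ on $I_1$ by running Lemma~\ref{lem:stream} at $i$ and $i+h$ together. In each step the leading copy moves first. This replaces the current common prefix length by its minimum with the reported one, refined to bits by looking at the mismatching letters. Then the trailing copy moves. This can only lengthen the common prefix, so we resume comparing letters where we stopped. The intermediate value is the smaller of two consecutive values of $f_1$. Since $f_1$ has $O(1)$ monotone parts and never exceeds $7h$ letters, the total lengthening is $O(h)$ letters.

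The values $f_2(i),f_3(i),f_4(i)$ follow in constant time from $f_1(i),f_1(i+h),f_1(i+2h),f_1(i+3h)$, so they too can be traversed in $O(h)$ time. With $O(1)$ traversals we find the turns and components for $k=1,2,\dots$ in turn. One more traversal records the colours of the $O(L)$ points, and their order relative to the turns and to the ends of $I$ and of the components. This information fits in a word. From it, all rules are evaluated in $|\Pi|L^{O(1)}=O(h)$ time, and the resulting counts also fit in a word. A last traversal finds the position of a requested point.
\end{proof}

\subsection{Fast Construction of the Anchors}\label{sec:anchors}

We now prove Lemma~\ref{lem:anchors}. We sample at scale $q$ and then move every sample to nearby samples of finer and finer scales, in the spirit of the zooming method~\cite{zoom}. A handle names an intermediate position on this path.

\paragraph{Origins.}
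Work at scale $q$. The set $Z_0$ meets only $O(N)$ cells. In one pass we accumulate, for every rule $\pi$, the sum of $|C_\pi\cap I|^2$ over the safe cells $I$. This takes $O(n)$ time and $O(|\Pi|\log(NL))=O(N+\log n)$ bits. The best rule $\pi_0$ has sum $O(N)$, by Lemma~\ref{lem:cand}(c).

An \emph{origin} is a landmark, or an element $x\in C_{\pi_0}$ such that $[x-q..x+q]$ is safe. In the latter case the cell of $x$ is safe. So there are $O(N)$ origins, and we list them in order in $O(n)$ time. The $0$-handle of an origin consists of its cell number and a tag. The tag tells whether it is a landmark, and gives its rank among the landmarks, or the elements of $C_{\pi_0}$, in its cell. These ranks sum to $O(N)$.

Every interval $[a..a+80q]$ that meets $Z_0$ contains an origin. Indeed, if it has no landmark, then some half $[a'..a'+40q]$ is smooth. By Lemma~\ref{lem:cand}(b), $C_{\pi_0}$ meets $[a'+13q..a'+27q]$, and any such element is an origin. By the periodicity lemma we conclude:
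\begin{equation}\label{eq:dense}
\text{if $b-a\ge80q$ and $[a..b]$ has no origin, then $w[a+q..b+6q)$ has a period at most $2q$.}
\end{equation}

\paragraph{Zooming.}
For an origin $x$, put $x_0=x$. For $t=1,\dots,T$ we define $x_t$ at scale $h=h_t$, using a list $R_t$ of rules that is chosen below. Inductively, $x_{t-1}$ or $x_{t-1}+1$ belongs to the set $Z_0$ of scale $2h$. So $w[x_{t-1}+2h..x_{t-1}+12h]$ has no period at most $4h$. Therefore $[x_{t-1}..x_{t-1}+80h]$ meets the set $Z_0$ of scale $h$.

If this interval has a landmark, let $x_t$ be the first one, and say that all rules \emph{suit} $x$ at step $t$. Otherwise let $[a..a+40h]$ be its first smooth half, and say that $\pi$ suits $x$ at step $t$ if
\[|C_\pi\cap[a+12h..a+28h]|\le\gamma2^t.\]
By Lemma~\ref{lem:cand}(c) and Markov's inequality, for a large constant $\gamma$ at most a fraction $2^{-t-1}$ of the rules do not suit $x$. Take the first rule $\pi$ in $R_t$ that suits $x$, and let $x_t$ be the first element of $C_\pi$ in $[a+13h..a+27h]$. Its cell of scale $h$ is safe and has at most $\gamma2^t$ elements of $C_\pi$.

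The $t$-handle of $x$ consists of the number of the cell of scale $h_t$ that contains $x_t$, and a tag. The tag gives the index of $\pi$ in $R_t$, or says that $x_t$ is a landmark, and gives the rank of $x_t$ in its cell. Both decoding $x_t$ and performing step $t+1$ take $O(h_t)$ time. The lists $R_t$ have no repetitions, so together they take $o(\log n)$ bits. With $\pi_0$, they are the global words of the lemma.

\paragraph{Choosing the lists.}
The lists start empty and grow only at their ends, so a step that is already defined never changes. We work in passes over the \emph{pending} origins, initially all of them.

A pass calls the following recursive procedure with $t=1$. Its input is a sequence of origins in increasing order, given by their $(t-1)$-handles. It counts how many of them each rule suits at step $t$, and appends the best rule to $R_t$ unless it is already there. It discards the origins that this rule does not suit, at most a fraction $2^{-t-1}$. If $t=T$, the others cease to be pending. Otherwise it splits them into two halves. For each nonempty half in turn, it computes the $t$-handles and recurses with $t+1$.

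A pass discards at most half of the pending origins, and spends $O(\sum_th_t)=O(q)$ time on each. So all passes together take $O(n)$ time. Moreover, if $u(x)$ is the last pass in which $x$ takes part, then $\sum_xu(x)=O(N)$.

Each pass appends at most $2^{t-1}$ rules to $R_t$. Thus for $t\ge1$ the tag of $x$ has $O(t+\log u(x))$ bits. By~\eqref{eq:log}, the tags of any set $Q$ of origins take $O(B(t,Q))$ bits; for $t=0$ we saw this above. The same bound holds for the difference-coded cell numbers, as they are within $O(2^t)$ of $x/h_t$. The recursion holds one sequence for each $t$, of $O(1+N/2^t)$ origins. With one set of counters and the stack, it uses $O(N+\log n)$ bits.

\paragraph{Anchors.}
We have $0\le x_T-x_t\le80h_t$ for all $t$. The definitions of origins and of $x_t$ do not refer to cells. So there is a constant $\zeta$ such that $w[x-\zeta q..x+\zeta q]$ determines whether $x$ is an origin and, if so, the value $x_T-x$. Put $\beta=\zeta+80$ and $\alpha=(2\zeta+160)q$. The anchors are the positions $x_T-\beta q$, and each anchor takes the handles of its leftmost origin.

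The origins of an anchor $y$ lie in $[y+\zeta q..y+\beta q]$, which gives (a) and (c). If $[a..b]$ has no anchor, then $[a+\beta q..b+\zeta q]$ has no origin, so~\eqref{eq:dense} gives (b). Properties (d) and (e) were shown above. Finally, we output the anchors cell by cell, by repeated selection of the minimum. A cell that depends on $r$ origins costs $O(r^2q)$ time, and this sums to $O(n)$. This proves Lemma~\ref{lem:anchors}.

\subsection{Fast Construction of the Dictionaries}

The two lists of anchors are obtained from the $0$-handles in $O(n)$ time. We build the dictionaries in the order $j=0,\dots,J$. When we reach level $j$, the $\lcp$ of two level-$j$ strings is available: for $j\ge1$ by four comparisons at level $j-1$, in $O(q)$ time, and for $j=0$ by a direct scan. Let the \emph{cost} of a level-$j$ string $W$ be $q$ if $j\ge1$, and $q+|W|$ if $j=0$. The total cost over all levels is $O(n+q\sum_j|D_j|)=O(n)$. It therefore suffices to spend on each string time proportional to its cost.

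\begin{lemma}\label{lem:sort}
Given the dictionaries below level $j$, any $O(M)$ level-$j$ strings can be sorted, with the $\lcp$ of neighbours, in time proportional to their total cost and with $O(M)$ table entries.
\end{lemma}
\begin{proof}
For $j=0$ use~\cite{nk}, recalling that $q=\Omega(\log n)$. For $j\ge1$ it suffices to rank the pieces, and then to merge sort the sequences of ranks. Search for every piece in the dictionary of level $j-1$, and merge sort the pieces by their splitter or bucket. Sort the $O(\kappa^2)$ pieces in each bucket by insertion, maintaining the $\lcp$ of neighbours. By Lemma~\ref{lem:blind}, an insertion takes $O(\kappa^2)$ time and one dictionary comparison.
\end{proof}

\paragraph{Splitters.}
We use regular sampling~\cite{regular}. Divide $D_j$ into $O(\kappa)$ \emph{batches} of at most $M$ indices. Sort each batch and keep every $\kappa$th string. Sort the $O(M)$ kept strings, remove duplicates to get the splitters, and remember the rank of each kept string among them. A bucket receives fewer than $\kappa$ indices from each batch, hence $O(\kappa^2)$ in all.

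\paragraph{Records.}
Sort each batch again. A string $W$ of the batch lies between two consecutive kept strings of that batch, or beyond the outermost one. Apply Lemma~\ref{lem:blind} to the corresponding range of splitters, and compute one $\lcp$. This gives a splitter with the longest common prefix with $W$, and hence the $\lcp$ of $W$ with any splitter in constant time. So we can run the search for $W$ and write its $j$-record. We also count the indices in each bucket.

The ranges of one batch overlap only at their ends, and each is scanned by $O(\kappa)$ strings. The scans thus take $O(|D_j|)$ time per batch, and $O(\kappa|D_j|)=O(q|D_j|)$ in total.

\paragraph{Bucket sketches.}
We must bring the members of each bucket together, although there is no room to store a bucket number for every index. Using the counts, divide the buckets into $O(\ceil{|D_j|/M})$ consecutive \emph{groups} with $O(M)$ members each. We call the following procedure with all the groups and $t=j$.

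Its input is a range of groups and the list of their members in increasing order, each with its difference-coded index and its $t$-record. If there is one group, it finds the bucket of each member, sorts the members by Lemma~\ref{lem:sort}, and writes the sketches. Otherwise it halves the range of groups. For each half in turn, it scans the list, searches for every member, writes a new list with the $(t+1)$-records of the members in that half, and recurses with $t+1$.

The recursion has depth $O(\log\kappa)$, so $t=O(\log\lambda)$, and $t\le T$ when $c$ is large. An index costs $O(h_t)$ time for each $t$, which is $O(q)$ in total, apart from the final sorting. The one list held for a given $t$ has a set $Q$ of $O(|D_j|2^{j-t})=O((3/4)^tN)$ members. It takes $O(H\cdot B(t,Q))$ bits, and this sums to $O(NH)$ over all $t$.

Finally, Lemma~\ref{lem:sort} names all level-$J$ strings at once, and the LCE structure for the names is built in $O(M)$ time.

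\subsection{Very Small Space}\label{sec:tiny}

It remains to fit the $O(M)$ table entries into the budget when $N<\lambda^3$. Here $\lambda=\Theta(\log n)$ and $M=\ceil{N/\ceil{\log\lambda}}$, so we can afford $O(\log\lambda)$ bits per entry. Every entry used above is of one of three kinds.
\begin{enumerate}
\item An integer bounded by $N^{O(1)}$, such as an index, name, counter, address or cell number. We store it as it is.
\item An anchor, or $n$. We store its $T$-handle, or a flag. The handle has $O(\log\lambda)$ bits, and we obtain it whenever we recover the anchor.
\item The value $v=\lcp(W,W')$ for two strings of one level. If $W\ne W'$, we store their starting anchors and $\floor{v/h_T}$, and recover $v$ by comparing $h_T$ letters. If $W=W'$, we store the two anchors that delimit $W$.
\end{enumerate}
An access now takes $O(h_T)$ time. The whole construction, and likewise a query, makes $O(N^{c'})$ table accesses, for a constant $c'$ that does not depend on $c$. If $c\ge3c'$, they take $O(N^{c'}h_T)=O(q)$ time altogether. We have proved our main result.

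\begin{theorem}\label{thm:main}
For any read-only string of length $n$ over a polynomially bounded integer alphabet and any $1\le\tau\le n$, a data structure of $O(n/\tau)$ words that answers LCE queries in $O(\tau/\log(2+\tau/\log n))$ worst-case time can be built deterministically in $O(n)$ time and $O(n/\tau)$ words of working space.
\end{theorem}

\section{A Matching Lower Bound}\label{sec:lower}

We allow the data structure to be any string of $S$ bits that depends on $w$. A query algorithm is deterministic, reads these bits for free, and \emph{probes} at most $q$ letters of $w$. Symbols are local to this section, and binary letters are written $0$ and $1$. Strings shorter than $n$ are padded with a fixed letter.

\begin{theorem}\label{thm:lower}
For $1\le q\le n/12$, any such data structure for strings of length $n$ over an alphabet of size $n$ has
\[S=\Omega\left(\frac{n\log n}{q\log(2+q/\log n)}\right).\]
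For $q>(\log n)/12$ the bound holds for binary strings. In particular, a structure of $O(n/\tau)$ words has query time $\Omega(\tau/\log(2+\tau/\log n))$.
\end{theorem}
\begin{proof}
The last claim is trivial if $q>\tau/12$, and follows from the first otherwise. We consider three ranges of $q$. The outer two are essentially the results of~\cite{kosolobov} and~\cite{bille14}, and we include short proofs.

\emph{Case $q\le(\log n)/12$.} Let $\sigma=\floor{n^{1/(4q)}}\ge8$. The string lists all $\sigma^{2q}\le\sqrt n$ words of length $2q$ over $\sigma$ letters, followed by $N=\floor{n/(4q)}$ arbitrary such words. Query each of the latter against its copy in the list. Record the $S$ bits, the set of probed positions in the arbitrary part, and their letters. This determines the string. Indeed, we can simulate the query of an unknown word against every listed word, giving up on any probe to an unknown letter. A simulation that finishes is correct, and the right one finishes. So $\sigma^{2Nq}\le2^S2^{2Nq}\sigma^{Nq}$, and $S\ge Nq\log(\sigma/4)=\Omega(n\log n/q)$.

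\medskip
In the other cases a \emph{segment} is a binary string of length $d$ with exactly one $1$. Its \emph{value} is the offset of that $1$.

\emph{Case $q\ge n^{1/4}$.} Let $d=6q$, and take $0^d$ followed by $N=\floor{n/d}-1$ segments. The $N$ queries between position $0$ and the starts of the segments return the values. We can replay them from the $S$ bits and the set of times at which a new $1$ is probed. Thus $d^N\le2^S\sum_{k\le N}\binom{Nq}k\le2^S(eq)^N$, and $S\ge N=\Omega(n/q)$.

\medskip
\emph{Case $(\log n)/12<q<n^{1/4}$.} Fix a small constant $\epsilon>0$, and then a much smaller constant $\gamma>0$. Put
\[\mu=\log(2+q/\log n),\qquad H=\max\{1,\floor{\gamma\log n/\mu}\},\qquad d=\ceil{q/(\epsilon H)},\qquad N=\floor{n/(dH)}.\]
Then $d\ge100$, $dH=O(q)$ and $N=\Omega(n^{3/4})$. If $H=1$, then $d=O(n^{1/4})$. Otherwise $d\le3\cdot4^\mu/(\epsilon\gamma)$, so $d^H\le\sqrt n$ for small $\gamma$. In both cases $d^H\le N/100$.

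The string consists of $N$ \emph{blocks} of $H$ segments each. With $R=NH$, there are $d^R$ such strings. We show $S=\Omega(R)$, which suffices because $R=\Omega(nH/q)$.

For each possible block, match its first occurrence with its second, its third with its fourth, and so on. This gives some number $P$ of pairs and leaves at most $d^H\le N/100$ blocks unmatched. Corresponding segments of a pair are \emph{twins}. Run the $P$ queries between the starts of matched blocks, in order. They make at most $\epsilon dR$ probes. A probe is a \emph{hit} if it reads the $1$ of a matched segment, and neither this $1$ nor that of the twin was read before. We count separately the strings with many hits and those with few.

\emph{Strings with $k\ge R/100$ hits.} The distances between matched blocks sum to at most $Nd^H$. So the number of possible matchings with $P$ pairs is at most
\[2^N\binom{Nd^H}P\le(2e)^Nd^{HP}.\]
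Given the $S$ bits, the matching, the unmatched blocks and the times of the hits, we can replay all queries. This reveals the values of $k$ pairs of twins, and $HP-k$ values remain to be specified. The number of these strings is therefore at most
\[2^S\sum_P\sum_{k\ge R/100}(2e)^Nd^{HP}\,d^{H(N-2P)}\left(\frac{e\epsilon dR}k\right)^kd^{HP-k}
\le2^S(4e)^Nd^R\sum_{k\ge R/100}(100e\epsilon)^k.\]
As $N\le R$, this is at most $2^{S-R}d^R$ for small $\epsilon$.

\emph{Strings with fewer than $R/100$ hits.} Let $X_s$ be the value of segment $s$ in such a string. Choose independent uniform \emph{decoys} $Y_s\in[0..d)$. Call $s$ \emph{spoiled} if it is unmatched, or offset $X_s$ of $s$ is probed, or offset $Y_s$ of $s$ is probed, or $Y_s$ equals the decoy of its twin. The expected number of spoiled segments is at most
\[R/100+2R/100+\epsilon R+R/d\le R/20.\]
So for at least half of the choices of $Y$, at most $R/10$ segments are spoiled. We encode such a pair $(X,Y)$ by the $S$ bits, all the unordered pairs $\{X_s,Y_s\}$, the set of spoiled segments, and one bit for each spoiled segment that tells which element is $X_s$.

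A decoder then knows every letter, except at the two offsets $X_s,Y_s$ of each unspoiled segment $s$. It simulates the queries between all pairs of blocks, giving up on any probe to an unknown letter. It thus obtains some true equalities between blocks. These include all matched pairs, whose queries avoid the unknown letters. For an unspoiled $s$, it intersects $\{X_s,Y_s\}$ with the corresponding pairs in all blocks found equal to the block of $s$. All these pairs contain $X_s$, and that of the twin has a different decoy. So the intersection is $\{X_s\}$, and $(X,Y)$ is recovered.

We have $\sum_{k\le R/10}\binom Rk2^k\le2^{0.57R}$ and $\log(1+1/d)\le0.02$. Hence the number of strings with few hits is at most
\[\frac2{d^R}\cdot2^S\left(\frac{d(d+1)}2\right)^R2^{0.57R}\le2^{S+1-0.4R}d^R.\]
The two counts add up to at least $d^R$, so $S\ge0.4R-2$.
\end{proof}

\section{Applications}\label{sec:appl}

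The \emph{sparse suffix sorting} problem asks for the lexicographic order of $b$ given suffixes, and the $\lcp$ of neighbours, in $O(b)$ words. The best previous deterministic bound is that of Lemma~\ref{lem:ks}, which is linear only for $b=n^{\Omega(1)}$. Our faster queries cover the rest of the range.

\begin{corollary}
For any $1\le b\le n$, the sparse suffix array, sparse LCP array and sparse suffix tree of any $b$ suffixes of a read-only string of length $n$ can be computed deterministically in $O(n)$ time and $O(b)$ words.
\end{corollary}
\begin{proof}
For $b\ge\sqrt n$ apply Lemma~\ref{lem:ks}. Otherwise apply Theorem~\ref{thm:main} with $\tau=\ceil{n/b}$. A query, and so a comparison of two suffixes, takes $O(n/(b\log n))$ time. Merge sort and the $b-1$ queries between neighbours then take $O(n)$ time. The tree is assembled from the two arrays in $O(b)$ time.
\end{proof}

\end{document}
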